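\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sh}{\mathsf{T}}
\newcommand{\tth}{\tilde\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gustafson Type Integrals with Coupled Sets of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derkachov and Manashov added to two Mellin--Barnes integrals of Gustafson a third one, with $N+1$
parameters $\alpha_k$ and $N$ parameters $\beta_i$. We extend it to any number $L\ge N+1$ of the
$\alpha_k$, with the same product on the right-hand side. The elliptic counterpart is a beta integral
on $A_N\times C_M$ which contains both the $C_M$ integral and the Spiridonov--Warnaar integral. We also
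evaluate an elliptic beta integral of type $A$ over three coupled sets of variables of arbitrary sizes.
\end{abstract}

\section{Introduction}

Gustafson~\cite{G94,G92} evaluated two families of multiple Mellin--Barnes integrals, attached to the
unitary and to the symplectic Lie algebras:
\begin{align}
\frac1{N!}\int dz\,
\frac{\prod_{j=1}^N\prod_{k=1}^{N+1}\Gamma(\alpha_k-z_j)\Gamma(\beta_k+z_j)}
{\prod_{i\ne j}\Gamma(z_i-z_j)}
&=\frac{\prod_{k,k'}\Gamma(\alpha_k+\beta_{k'})}{\Gamma\big(\sum_k(\alpha_k+\beta_k)\big)},
\label{I}\\[2mm]
\frac1{2^NN!}\int dz\,
\frac{\prod_{j=1}^N\prod_{k=1}^{2N+2}\Gamma(\alpha_k\pm z_j)}
{\prod_j\Gamma(\pm2z_j)\prod_{i<j}\Gamma(\pm z_i\pm z_j)}
&=\frac{\prod_{k<k'}\Gamma(\alpha_k+\alpha_{k'})}{\Gamma\big(\sum_k\alpha_k\big)}.
\label{II}
\end{align}
Here $dz=\prod_{j=1}^N dz_j/2\pi\ii$, the contours go upwards between the left and the right series of
poles, and $\pm$ means the product over all choices of signs. Derkachov and Manashov~\cite{DM} recovered
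both formulas from the separation of variables for $\mathrm{SL}(2,\mathbb R)$ spin chains, and found a third one,
\begin{equation}\label{III}
\frac1{N!}\int dz\,
\frac{\prod_{j=1}^N\big(\prod_{k=1}^{N+1}\Gamma(\alpha_k-z_j)\prod_{i=1}^N\Gamma(z_j\pm\beta_i)\big)}
{\prod_{i<j}\Gamma(z_i+z_j)\Gamma(\pm(z_i-z_j))}
=\frac{\prod_{k,i}\Gamma(\alpha_k\pm\beta_i)}{\prod_{k<k'}\Gamma(\alpha_k+\alpha_{k'})}.
\end{equation}

The completeness assumed in~\cite{DM} was later proved in~\cite{DKM}, and an analogue of~\eqref{III} over
the complex field was derived in~\cite{DMV}. At the elliptic level the three formulas correspond to the
three type~I beta integrals: the $A_n$ and $C_n$ integrals~\cite{S01,vDS,S04,Rains} and the integral of
Spiridonov and Warnaar~\cite{SW}; see the survey~\cite{RW}. Each is an $n$-fold integral with $2n+3$ free
parameters. With more parameters the first two turn into Rains's transformations~\cite{Rains}, whose
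limits are studied in~\cite{SS,Ch}. In~\eqref{III} and in its known analogues the number of the
$\alpha_k$ is tied to the number of the $\beta_i$.

Our purpose is to remove this restriction by means of a second set of integration variables.

\begin{theorem}\label{t1}
Let $N\ge0$ and $L\ge N+1$, and write $L=N+1+2M+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let
$\alpha_1,\dots,\alpha_L,\beta_1,\dots,\beta_N\in\mathbb C$ and $c>0$ satisfy
$|\Re\beta_i|<c<\Re\alpha_k$ and $\sum_k\Re\alpha_k>Nc+M$. Then
\begin{equation}\label{main1}
\frac1{N!}\int_{\Re z_j=c}\! dz\,\mathcal W(z)\,
\frac{\prod_{j=1}^N\big(\prod_{k=1}^{L}\Gamma(\alpha_k-z_j)\prod_{i=1}^N\Gamma(z_j\pm\beta_i)\big)}
{\prod_{i<j}\Gamma(z_i+z_j)\Gamma(\pm(z_i-z_j))}
=\frac{\prod_{k,i}\Gamma(\alpha_k\pm\beta_i)}{\prod_{k<k'}\Gamma(\alpha_k+\alpha_{k'})},
\end{equation}
where, with $\sigma=\sum_k\alpha_k-\sum_jz_j$,
\begin{align}
\mathcal W(z)&=\frac1{M!\,\Gamma(\sigma-M)^{\varepsilon}}\int_{\mathbb R^M}
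\frac{\Omega_N(w)\,d^Mw}
{\prod_{l=1}^M\big(\prod_k\Gamma(\frac12+\alpha_k\pm w_l)\prod_j\Gamma(\frac12-z_j\pm w_l)\big)},
\label{W}\\
\Omega_N(w)&=(2\pi)^{M(M+2N)}\prod_lw_l\prod_{l<l'}(w_l^2-w_{l'}^2)\,
\det\big[2\sin2\pi(N+j)w_l\big]_{j,l=1}^M .\notag
\end{align}
\end{theorem}

For $L=N+1$ we have $\mathcal W=1$ and recover~\eqref{III}. For $L=N+2$ the weight is just $1/\Gamma(\sigma)$.

At the elliptic level the second set of variables enters on the same footing as the first. For
$0<|p|,|q|<1$ put
\[
G(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad
\kappa=\prod_{j\ge1}(1-p^j)(1-q^j).
\]
Integrals over tori are taken with the invariant measure of total mass one.

\begin{theorem}\label{t2}
Let $N,M\ge0$, $L=N+2M+3$ and $h^2=pq$. Put $Z=a_1\cdots a_L/(pq)^{M+1}$ and $r=|Z|^{1/(N+1)}$, and assume
$|h|<|a_k|<r<1$ and $r<|b_i|<1/r$ for $k\le L$, $i\le N$. Let $\TT(Z)$ be the torus
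$|z_j|=r$, $z_1\cdots z_{N+1}=Z$, $|w_1|=\dots=|w_M|=1$. Then
\begin{multline}\label{main2}
\frac{\kappa^{N+M}}{(N+1)!\,2^MM!}\int_{\TT(Z)}
\frac{\prod_{j,k}G(a_k/z_j)\prod_{j,i}G(z_jb_i^{\pm1})}
{\prod_{i<j}G(z_iz_j)\,G((z_i/z_j)^{\pm1})}\;
\frac{\prod_{j,l}G(hz_jw_l^{\pm1})\prod_{k,l}G(hw_l^{\pm1}/a_k)}
{\prod_lG(w_l^{\pm2})\prod_{l<l'}G(w_l^{\pm1}w_{l'}^{\pm1})}\\
=\frac{\prod_{k,i}G(a_kb_i^{\pm1})}{\prod_{k<k'}G(a_ka_{k'})}.
\end{multline}
\end{theorem}

The case $M=0$ is the Spiridonov--Warnaar integral \cite[(1.2.3)]{RW} and the case $N=0$ is the $C_M$
integral. So the elliptic versions of~\eqref{II} and~\eqref{III} are the two boundary cases of one formula.

The corresponding result in type $A$ has three sets of variables. The index $s$ is taken modulo~$3$, and a
function of sets stands for the product over their elements, as in $G(t\vec x/\vec y)=\prod_{i,j}G(tx_i/y_j)$.

\begin{theorem}\label{t3}
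Let $N_1,N_2,N_3\ge1$, $d=N_1+N_2+N_3$ and $\rho^6=pq$. Let $\vec x_s=(x_{si})$ be $N_s$ variables with
product $X_s$, let $\vec a_s=(a_{sk})$ be $N_s+N_{s+1}$ parameters with product $A_s$, and put
$\xi_s=\rho^{N_{s+1}-N_s}X_sX_{s+1}/A_s$. Suppose that radii $r_s$ are given such that
$|\rho|\,r_{s+1}<|a_{sk}|<r_s/|\rho|$ and the torus $\TT=\{|x_{si}|=r_s,\ \xi_1=\xi_2=\xi_3\}$ is not empty.
Then, with $\xi$ the common value of the $\xi_s$,
\begin{equation}\label{main3}
\frac{\kappa^{d-2}}{2\,N_1!N_2!N_3!}\int_{\TT}\frac1{G(\xi^{\pm1})}\prod_{s=1}^3
\frac{G(\rho\,\vec a_s/\vec x_s)\,G(\rho\,\vec x_{s+1}/\vec a_s)\,G(\rho^4\vec x_s/\vec x_{s+1})}
{\prod_{i\ne j}G(x_{si}/x_{sj})}
=\prod_{s=1}^3G(\rho^2\vec a_s/\vec a_{s-1}).
\end{equation}
\end{theorem}

Both elliptic families are again $n$-fold integrals with $2n+3$ free parameters, where $n=N+M$ and $n=d-2$
respectively. In general no set of variables can be integrated out by the known evaluations. To our knowledge
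Theorems~\ref{t1} and~\ref{t2} are new for $N,M\ge1$, and Theorem~\ref{t3} is new for $d>3$.

Formula~\eqref{main2} can be guessed by formally combining Rains's $C_N\leftrightarrow C_M$ transformation
with the $(C,A)$ inversion conjectured in~\cite{SW}. Our proof uses neither. We derive a first order
recurrence relation and fix the remaining periodic factor at special values of the parameters, a scheme
familiar from~\cite{G94,S07,SW}. The additional ingredient is that the recurrence comes from sums of residues
in which the different sets of variables occur together. A similar cancellation of residues underlies
Nekrasov's $qq$-characters~\cite{Nek}. The only integral evaluation that we quote is the $C_M$ integral~\eqref{CM}.

Section~\ref{s2} collects the properties of the functions that we need. Theorems~\ref{t1}, \ref{t2}
and~\ref{t3} are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}. Section~\ref{s6} sums up and lists what
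remains open. The estimates and a lemma on pinched contours are in the Appendix.

\section{Basic functions}\label{s2}

\subsection{Reciprocal gamma functions}

The building block of~\eqref{W} is
\begin{equation}\label{phi}
\phi_t(w)=\frac1{\Gamma(\frac12+t\pm w)}
=\frac{\cos\pi(w-t)}{\pi}\,\frac{\Gamma(\frac12-t+w)}{\Gamma(\frac12+t+w)}.
\end{equation}
It is an even entire function of $w$, and the second form shows that it has exponential type~$\pi$. Let
$\Phi$ be a product of at most $2k$ such functions, and let $Q$ be a polynomial such that $Q\Phi$ is integrable on
$\mathbb R$. By the Paley--Wiener theorem and the continuity of the Fourier transform,
\begin{equation}\label{PW}
\int_{\mathbb R}Q(w)\Phi(w)\,e^{2\pi\ii jw}\,dw=0\qquad\text{for integers } |j|\ge k .
\end{equation}

\subsection{Theta functions}

Let $\theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$, and let $\tth$ be the same function with $q$ in place of~$p$.
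We constantly use the relations
\begin{gather*}
\theta(p/x)=\theta(x),\qquad \theta(px)=\theta(1/x)=-\theta(x)/x,\\
G(qx)=\theta(x)G(x),\qquad G(x)G(pq/x)=1,\qquad 1/G(x^{\pm1})=\theta(x)\,\tth(1/x).
\end{gather*}
The function $(1-x)G(x)$ is holomorphic and nonzero for $|pq|<|x|\le1$, and equals $1/\kappa$ at $x=1$.

If $f(pu)=f(u)$ and $f$ has only simple poles, then the numbers $\lim_{u\to u_0}\theta(u/u_0)f(u)$, taken over
the poles $u_0$ modulo $p^{\mathbb Z}$, add up to zero. The same holds with $\theta(u_0/u)$. We call these
numbers residues. Identities of this kind are derived for generic values of the variables and extend by
continuity. We also need the standard interpolation formula
\begin{equation}\label{lag}
P(v)=\sum_{j=1}^{N+1}P(z_j)\prod_{i\ne j}\frac{\theta(vz_i^{\pm1})}{\theta(z_jz_i^{\pm1})},
\qquad P(v)=\prod_{i=1}^N\theta(vb_i^{\pm1}).
\end{equation}
It holds because the difference of the two sides is a theta function of degree $2N$ with the $2N+2$ zeros $z_j^{\pm1}$.

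The $C_M$ elliptic beta integral~\cite{vDS,Rains}, due to Spiridonov~\cite{S01} for $M=1$, states that for
$|t_k|<1$ and $t_1\cdots t_{2M+4}=pq$
\begin{equation}\label{CM}
\frac{\kappa^M}{2^MM!}\int_{|w_l|=1}
\frac{\prod_{k,l}G(t_kw_l^{\pm1})}{\prod_lG(w_l^{\pm2})\prod_{l<l'}G(w_l^{\pm1}w_{l'}^{\pm1})}
=\prod_{k<k'}G(t_kt_{k'}).
\end{equation}

\subsection{Integrals over tori}\label{tori}

Parameters that satisfy the hypotheses of one of the theorems will be called admissible. In Theorems~\ref{t2}
and~\ref{t3} this is a convex condition on the logarithms of their moduli. On the torus of integration the
following quantities lie in the annulus $|pq|<|x|<1$:
\begin{align}
&a_k/z_j,\quad z_jb_i^{\pm1},\quad z_iz_j,\quad hz_j^{\pm1}w_l^{\pm1},\quad ha_k^{\pm1}w_l^{\pm1},\quad
a_kb_i^{\pm1},\quad a_ka_{k'};\label{list2}\\
&\rho a_{sk}/x_{si},\quad \rho x_{s+1,j}/a_{sk},\quad \rho^2x_{s+1,j}/x_{si},\quad \rho^2a_{sk}/a_{s-1,k'}.
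\label{list3}
\end{align}
For~\eqref{list3}, note that the first two quantities have modulus less than one, and that the product of six
of them, two for each $s$, can be made equal to $\rho^6$. The annulus is preserved by $x\mapsto pq/x$. Hence
both sides of~\eqref{main2} and~\eqref{main3} are holomorphic in the parameters, and the right-hand sides do
not vanish. By Cauchy's theorem the integral~\eqref{main3} does not depend on the choice of the radii.

Let $H$ be the ratio of the left-hand side to the right-hand side. We fix $h$, respectively $\rho$, and regard
$q$ as a variable with $|pq|<|q|<1$, which determines~$p$. Admissibility does not involve $q$, so $H$ is a
holomorphic function of $q$ and the parameters on a connected domain.

The recurrence relations will be derived when the moduli of the parameters are close to a fixed admissible
point and $|q|$ is sufficiently close to~$1$. Then the quantities \eqref{list2}, \eqref{list3} stay in
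$|p|<|x|<1$, where $G$ and $\theta$ are holomorphic and nonzero, even if the variables are multiplied by
bounded powers of $|q|$. So the tori may be shifted by such factors.

This regime is enough. If $H$ is invariant there under $a\mapsto qa$ for one of the parameters $a$, then its
Laurent coefficients in $a$ satisfy $(q^n-1)H_n=0$. Thus $\partial H/\partial a$ vanishes on an open set, and
hence everywhere.

\section{Third integral with $L$ parameters}\label{s3}

Substitute~\eqref{W} in~\eqref{main1} and write the left-hand side as
\[
I(\alpha)=\frac1{N!M!}\int dz\,d^Mw\;\omega(\sigma)\,\Delta(z,w),\qquad \omega(\sigma)=\Gamma(\sigma-M)^{-\varepsilon}.
\]
By the bound~\eqref{bound} the integral converges absolutely, is holomorphic in the admissible parameters, and
does not depend on~$c$. The admissible set is convex, and the right-hand side of~\eqref{main1} is holomorphic
and nonzero on it.

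\subsection{Recurrence relation}

Take all $\Re\alpha_k$ so large that every integral in this subsection converges absolutely. Put $v=\alpha_1$ and
\[
\mathcal A(u)=\prod_k(\alpha_k-u),\quad P(u)=\prod_i(u^2-\beta_i^2),\quad
R(u)=\prod_l\big((u-\tfrac12)^2-w_l^2\big),\quad \Pi=\prod_j(v^2-z_j^2).
\]
The shift $\sh_j:z_j\mapsto z_j+1$ acts by
\[
\frac{\sh_j\Delta}{\Delta}=\frac{P(z_j)R(z_j+1)}{\mathcal A(z_j+1)}\prod_{i\ne j}\frac{z_i-z_j-1}{z_j^2-z_i^2}.
\]
Therefore the functions
\[
K_j=\Delta\,\frac{\mathcal A(z_j)}{R(z_j)}\prod_{i\ne j}\frac{v^2-z_i^2}{z_i-z_j}
\quad\text{satisfy}\quad
\sum_j\sh_jK_j=\Delta\sum_jP(z_j)\prod_{i\ne j}\frac{v^2-z_i^2}{z_j^2-z_i^2}=\big(P(v)-\Pi\big)\Delta ,
\]
by Lagrange interpolation in $v^2$. The denominators of $K_j$ are absorbed by the reciprocal gamma functions in
$\Delta$, so $K_j$ is holomorphic for $c\le\Re z_j\le c+1$. Since $\sh_j\sigma=\sigma-1$, shifting the contour gives
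\begin{equation}\label{r1}
\int\omega(\sigma)\big(P(v)-\Pi\big)\Delta=\int\omega(\sigma+1)\sum_jK_j .
\end{equation}

To compute $\sum_jK_j$, consider the rational function
\[
g(u)=\frac{\Pi\,\mathcal A(u)}{R(u)\,(v^2-u^2)\prod_j(z_j-u)}
=(-1)^\varepsilon\,\Pi\,u^{\varepsilon-1}\Big(1-\frac{\sigma-M}{u}+O(u^{-2})\Big).
\]
The expansion at infinity shows that its residues add up to $(\sigma-M)^\varepsilon\Pi$. There is no pole at $u=v$.
The residue at $u=z_j$ is $-K_j/\Delta$, and the residue at $u=-v$ is
\[
\prod_{k>1}(\alpha_1+\alpha_k)\,\frac{\prod_j(\alpha_1-z_j)}{R(-\alpha_1)}
=\prod_{k>1}(\alpha_1+\alpha_k)\,\frac{\Delta|_{\alpha_1\to\alpha_1+1}}{\Delta}.
\]
Let $S_l^\pm$ be the residues at $u=\frac12\mp w_l$. Then
\begin{equation}\label{r2}
\sum_jK_j=\prod_{k>1}(\alpha_1+\alpha_k)\,\Delta|_{\alpha_1\to\alpha_1+1}
-(\sigma-M)^\varepsilon\,\Pi\Delta+\Delta\sum_l(S_l^++S_l^-).
\end{equation}

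The last terms integrate to zero. Indeed, the factor $R'(\frac12-w_l)$ in $S^+_l$ cancels the dependence on $w_l$ of
the polynomial part of $\Omega_N$. With $y=w_l-\frac12$ we get
\[
\Delta S_l^+=C\,\frac{\det[\sin2\pi(N+j)w_{l'}]_{j,l'=1}^M}
{\Gamma(1+\alpha_1\pm y)\prod_{k>1}\Gamma(\alpha_k\pm y)\prod_j\Gamma(1-z_j\pm y)},
\]
where $C$ does not depend on $w_l$. This is an odd function of $y$. The term $\Delta S_l^-$ is obtained from it by
$w_l\mapsto-w_l$.

Insert~\eqref{r2} in~\eqref{r1}. Since $(\sigma-M)^\varepsilon\omega(\sigma+1)=\omega(\sigma)$, the terms with
$\Pi$ cancel, and
\begin{equation}\label{rec1}
\prod_i(\alpha_1^2-\beta_i^2)\;I(\alpha)=\prod_{k>1}(\alpha_1+\alpha_k)\;I(\alpha_1+1,\alpha_2,\dots,\alpha_L).
\end{equation}

\subsection{Periodic factor}

The right-hand side of~\eqref{main1} also satisfies~\eqref{rec1}, so the ratio $H_N$ of the two sides is
periodic in~$\alpha_1$. Let $\tau=\Im\alpha_1\to\pm\infty$ with $\Re\alpha_1$ bounded. Up to powers of $\tau$, the
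right-hand side has modulus $\exp\{\frac\pi2(L-1-2N)|\tau|\}$. As $L-1-2N=2M+\varepsilon-N$, the
bound~\eqref{bound} shows that $H_N$ grows at most polynomially. Its nonconstant Fourier modes therefore vanish. By
symmetry and analytic continuation $H_N$ does not depend on any $\alpha_k$. It is an entire function $H_N(\beta)$.

Let $N\ge1$. Take admissible data $\alpha'=(\alpha_1,\dots,\alpha_{L-1})$, $\beta'=(\beta_1,\dots,\beta_{N-1})$, $c$
for $N-1$, with the same $M$ and $\varepsilon$. Choose $x$ with $\Re x=c$ and put
\[
\alpha_L=x+\delta,\qquad\beta_N=\delta-x,\qquad\delta\downarrow0 .
\]
These parameters are admissible. The integrand contains $\prod_j\Gamma(\delta\pm(z_j-x))$, and the right-hand side
contains $\Gamma(2\delta)$. We divide both sides by $\Gamma(2\delta)$ and pass to the limit as in
Appendix~\ref{pinch}. This fixes $z_N=x$, replaces $N!$ by $(N-1)!$, and removes the factors
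$\Gamma(\delta\pm(z_j-x))$ and $\Gamma(\pm(z_j-z_N))$.

In the limit $\Gamma(z_j-\beta_N)$ cancels $\Gamma(z_j+z_N)$ for $j<N$, and $\sigma$ becomes the corresponding sum
for $N-1$. On the right $\Gamma(\alpha_k-\beta_N)$ cancels $\Gamma(\alpha_k+\alpha_L)$. Both sides acquire the same
factor $\Gamma(2x)\prod_{k<L}\Gamma(\alpha_k-x)\prod_{i<N}\Gamma(x\pm\beta_i)$. What is left is~\eqref{main1} for
$N-1$, except that $\Omega_{N-1}$ is replaced by
\[
\Omega_N(w)\prod_l\phi_x(w_l)\phi_{-x}(w_l)=\Omega_N(w)\prod_l\frac{\cos2\pi w_l+\cos2\pi x}{2\pi^2}.
\]
Put $e_j=2\sin2\pi jw$. The product over $l$ turns the row $e_{N+j}$ of the determinant into
\[
(2\pi)^{-2}\big(e_{N+j-1}+2\cos(2\pi x)\,e_{N+j}+e_{N+j+1}\big).
\]
Each $w_l$ occurs in $L+N-2\le2(N+M)$ remaining functions $\phi_t$. By~\eqref{PW} all $e_j$ with $j\ge N+M$ may
be dropped under the integral. The rows are then $(2\pi)^{-2}$ times a unitriangular transform of
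$e_N,\dots,e_{N+M-1}$, and we obtain exactly $\Omega_{N-1}$.

Thus $H_N(\beta',-x)=H_{N-1}(\beta')$ on an open set of $(\beta',x)$. It remains to show that the constant $H_0$
equals~$1$.

\subsection{The case $N=0$}

This case is an integral form of Gustafson's $C_M$ extension of Dougall's bilateral sum~\cite{G89}; for one variable
see~\cite{CV}. We only need its value at one point. Put $\Phi=\prod_k\phi_{\alpha_k}$ and
$m_{ij}=2\int_{\mathbb R}w^{2i-1}\Phi(w)\sin2\pi jw\,dw$ for $1\le i,j\le M$. Expanding the determinants gives
\[
I(\alpha)=(-1)^{M(M-1)/2}(2\pi)^{M^2}\omega(\sigma)\det[m_{ij}] .
\]
Since $L\le2M+2$, the Poisson summation formula and~\eqref{PW} yield
\begin{equation}\label{pois}
\sum_{w\in\nu+\mathbb Z}w^{2i-1}\Phi(w)=\sum_{j=1}^Mm_{ij}\sin2\pi j\nu .
\end{equation}

Choose $\alpha_{2l-1}=\frac12+\nu_l$ and $\alpha_{2l}=\frac12-\nu_l$ for $l\le M$, where
$0<\nu_1<\dots<\nu_M<\frac12$, and take the other $\alpha_k$ positive. Then $\Phi$ contains the factors
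\[
\chi(w,\nu_l)=\frac1{\Gamma(1\pm w\pm\nu_l)}=\frac{\sin\pi(w+\nu_l)\sin\pi(w-\nu_l)}{\pi^2(w^2-\nu_l^2)} .
\]
For $\nu=\nu_l$ only the term $w=\nu_l$ survives in~\eqref{pois}. Hence
\[
\det[m_{ij}]\,\det[\sin2\pi j\nu_l]=\det[\nu_l^{2i-1}]\prod_l\Phi(\nu_l).
\]
Now $\chi(\nu,\nu)=\sin(2\pi\nu)/2\pi\nu$ and
\[
\det[\sin2\pi j\nu_l]=\prod_l\sin2\pi\nu_l\prod_{l<l'}(-4\pi^2)(\nu_{l'}^2-\nu_l^2)\,\chi(\nu_l,\nu_{l'}).
\]
It follows that
\[
I(\alpha)=\omega(\sigma)\prod_{l<l'}\chi(\nu_l,\nu_{l'})\prod_l\prod_{k>2M}\phi_{\alpha_k}(\nu_l)
=\prod_{k<k'}\frac1{\Gamma(\alpha_k+\alpha_{k'})},
\]
because $\sigma-M=\alpha_{2M+1}+\alpha_{2M+2}$ when $\varepsilon=1$. So $H_0=1$, and Theorem~\ref{t1} is proved.

\section{$A_N\times C_M$ integral}\label{s4}

Let $\Delta$ be the integrand of~\eqref{main2} and $I(a)$ its left-hand side. Admissible parameters exist for
every $r$ with $|h|<r<1$: take all $|a_k|$ equal to $(|h|^{2M+2}r^{N+1})^{1/L}$.

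\subsection{Recurrence relation}

We work in the regime of Section~\ref{tori}. Put $v=a_1$, let $P$ be as in~\eqref{lag}, and define
\[
\mathcal A(u)=\prod_k\theta(a_k/u),\qquad R(u)=\prod_l\theta(hw_l^{\pm1}/u).
\]
Note that $R(qu)=R(1/u)$. The shift $\sh_j:z_j\mapsto qz_j$ acts by
\[
\frac{\sh_j\Delta}{\Delta}=\frac{P(z_j)R(qz_j)}{\mathcal A(qz_j)}
\prod_{i\ne j}\frac{\theta(z_i/qz_j)}{\theta(z_jz_i^{\pm1})}.
\]
By~\eqref{lag}, the functions
\[
K_j=\Delta\,\frac{\mathcal A(z_j)}{R(z_j)}\prod_{i\ne j}\frac{\theta(vz_i^{\pm1})}{\theta(z_i/z_j)}
\qquad\text{satisfy}\qquad \sum_j\sh_jK_j=P(v)\Delta .
\]
They are holomorphic near the torus, since $\theta(z_i/z_j)$ divides $1/G((z_i/z_j)^{\pm1})$ and $R(z_j)\ne0$ there.
Each $\sh_j$ multiplies $z_1\cdots z_{N+1}$ by $q$. Therefore
\begin{equation}\label{e1}
P(v)\int_{\TT(Z)}\Delta=\int_{\TT(qZ)}\sum_jK_j .
\end{equation}

On $\TT(qZ)$ consider
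\[
g(u)=\frac{\mathcal A(u)\prod_j\theta(vz_j^{\pm1})}{R(u)\,\theta(vu^{\pm1})\prod_j\theta(z_j/u)} .
\]
As $\theta(vu)=\theta(p/vu)$, the denominator consists of $2M+2+N+1=L$ factors of the form $\theta(t/u)$. The
product of their constants $t$ is $h^{2M}\cdot p\cdot qZ=a_1\cdots a_L$. Hence $g(pu)=g(u)$.

We take residues with the factor $\theta(u_0/u)$. There is no pole at $u=v$. The residue at $u=z_j$ is $K_j/\Delta$,
and the residue at $u=1/v$ is
\[
-\prod_{k>1}\theta(a_1a_k)\,\frac{\prod_j\theta(a_1/z_j)}{R(qa_1)}
=-\prod_{k>1}\theta(a_1a_k)\,\frac{\Delta|_{a_1\to qa_1}}{\Delta}.
\]
Let $S_l^\pm$ be the residues at $u=hw_l^{\pm1}$. With $w=w_l$,
\begin{align*}
S_l^+&=\frac{\mathcal A(hw)\prod_j\theta(vz_j^{\pm1})}
{\theta(w^{-2})\prod_{l'\ne l}\theta(w_{l'}^{\pm1}/w)\;\theta(v(hw)^{\pm1})\prod_j\theta(z_j/hw)}\\
&=C\,\frac{\prod_k\theta(hw/a_k)}
{w\,\theta(w^2)\prod_{l'\ne l}\theta(ww_{l'}^{\pm1})\;\theta(hwv^{\pm1})\prod_j\theta(hw/z_j)} .
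\end{align*}
Here and in the next formula $C$ denotes a factor independent of $w$. The inversions of the theta functions produced
the power $w^{-L+2+2(M-1)+1+(N+1)}=w^{-1}$. Using $\theta(hw/z)=\theta(hz/qw)$ we find
\[
\Delta S_l^+=C\,\frac{\tth(w^{-2})}{w}\,\frac{\prod_{l'\ne l}\tth(w_{l'}^{\pm1}/w)}{\theta(hwv^{\pm1})}
\prod_kG\Big(\frac{qhw}{a_k}\Big)G\Big(\frac{h}{a_kw}\Big)\prod_jG(hz_jw)\,G\Big(\frac{hz_j}{qw}\Big).
\]
Under $w\mapsto1/qw$ the factor $\tth(w^{-2})/w$ changes sign and the rest is invariant. The function is holomorphic for
$1\le|w|\le|q|^{-1/2}$, and the circle $|w|=|q|^{-1/2}$ is mapped to itself. So its integral over $w$ vanishes. The same
is true of $\Delta S_l^-$, by $w_l\mapsto1/w_l$.

The torus $\TT(qZ)$ is the one that belongs to the parameters $(qa_1,a_2,\dots,a_L)$. Thus~\eqref{e1} becomes
\begin{equation}\label{rec2}
\prod_i\theta(a_1b_i^{\pm1})\;I(a)=\prod_{k>1}\theta(a_1a_k)\;I(qa_1,a_2,\dots,a_L).
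\end{equation}

\subsection{Periodic factor}

The right-hand side of~\eqref{main2} satisfies~\eqref{rec2}. By Section~\ref{tori} and symmetry, the ratio of the two
sides does not depend on the $a_k$. It is a function $H_N(b)$, holomorphic for $|h|<|b_i|<1/|h|$.

For $N=0$ we have $z_1=Z$. Formula~\eqref{CM} with $t_k=h/a_k$ and $t_{2M+4}=hZ$ gives $H_0=1$.

Let $N\ge1$. Take admissible $a'=(a_1,\dots,a_{L-1})$ and $b'=(b_1,\dots,b_{N-1})$ for $N-1$, with associated values
$Z'$ and~$r$. Choose $x\ne Z'$ with $|x|=r$ and put
\[
a=(a_1/\lambda,a_2,\dots,a_{L-1},\lambda x),\qquad b=(b',\lambda/x),\qquad\lambda\uparrow1 .
\]
These parameters are admissible, and $Z=xZ'$ does not depend on~$\lambda$. The only factors that become singular are
$\prod_jG(\lambda(z_j/x)^{\pm1})$ on the left and $G(\lambda^2)$ on the right. By the Lemma in
Appendix~\ref{pinch}, the limit fixes $z_{N+1}=x$.

For $j\le N$ the factor $G(z_j/b_N)$ then cancels $G(z_jz_{N+1})$, and $G(hxw_l^{\pm1})G(hw_l^{\pm1}/x)=1$. On the right
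$G(a_k/b_N)$ cancels $G(a_ka_L)$. What remains on each side is the corresponding side of~\eqref{main2} for $N-1$,
multiplied by
\[
G(x^2)\prod_{k<L}G(a_k/x)\prod_{i<N}G(xb_i^{\pm1}).
\]
Hence $H_N(b',1/x)=H_{N-1}(b')$ on an open set of $(b',x)$. By induction $H_N=1$, which proves Theorem~\ref{t2}.

\section{Three sets of variables}\label{s5}

Let $\Delta$ be the product over $s$ in the integrand of~\eqref{main3}, and $I$ the left-hand side. Admissible parameters
exist for all $N_s\ge1$. For instance, one may take
\begin{equation}\label{example}
|\rho a_{sk}|/r_s=|\rho|^{3N_{s+1}/d},\qquad|\rho/a_{sk}|\,r_{s+1}=|\rho|^{3N_s/d},
\end{equation}
in which case $|\xi_s|=1$ for all~$s$.

\subsection{Recurrence relation}

Again we work in the regime of Section~\ref{tori}. Define
\[
U_{si}=\frac{\theta(\rho\,\vec a_s/x_{si})}{\theta(\rho^2\vec x_{s+1}/x_{si})\prod_{j\ne i}\theta(x_{sj}/x_{si})},
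\qquad
D_{si}=\frac{\theta(\rho\,x_{si}/\vec a_{s-1})}{\theta(\rho^2x_{si}/\vec x_{s-1})\prod_{j\ne i}\theta(x_{si}/x_{sj})}.
\]
For the shift $\sh_{si}:x_{si}\mapsto qx_{si}$ one has, with $x=x_{si}$,
\[
\frac{\sh_{si}\Delta}{\Delta}
=\frac{\theta(\rho x/\vec a_{s-1})\,\theta(\rho^4x/\vec x_{s+1})}
{\theta(\rho\,\vec a_s/qx)\,\theta(\rho^4\vec x_{s-1}/qx)}
\prod_{j\ne i}\frac{\theta(x_{sj}/qx)}{\theta(x/x_{sj})} .
\]
Since $\theta(y/q)=\theta(\rho^6/y)$, this means that
\begin{equation}\label{UD}
\sh_{si}(\Delta U_{si})=\Delta D_{si}.
\end{equation}

Next put
\[
f_s(u)=\frac{\theta(u/\vec a_s)}{\theta(\rho u/\vec x_s)\,\theta(u/\rho\vec x_{s+1})},
\qquad\psi_\xi(y)=\frac{\theta(\xi y)}{\theta(y)} .
\]
We have $f_s(pu)=f_s(u)/\xi_s$ and $\psi_\xi(py)=\psi_\xi(y)/\xi$. So $f_s(u)\psi_{\xi_s}(v/u)$ is invariant under
$u\mapsto pu$. We take residues with the factor $\theta(u/u_0)$. Those of $f_s$ are $D_{s+1,i}$ at $u=\rho x_{s+1,i}$ and
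$-\xi_sU_{si}$ at $u=x_{si}/\rho$. Therefore, for any $v$,
\begin{equation}\label{E}
\theta(\xi_s)f_s(v)=\sum_iD_{s+1,i}\,\psi_{\xi_s}\Big(\frac{v}{\rho x_{s+1,i}}\Big)
-\xi_s\sum_iU_{si}\,\psi_{\xi_s}\Big(\frac{\rho v}{x_{si}}\Big).
\end{equation}

Let $a=a_{21}$ and choose
\[
v_1=\rho^2a,\qquad v_2=a,\qquad v_3=\rho^4a,\qquad\Pi=\theta(\rho^3a/\vec x_1)\,\theta(\rho a/\vec x_2).
\]
Multiplying~\eqref{E} at $v=v_s$ by $\Pi\Delta\,\tth(1/\xi_s)$ gives
\begin{equation}\label{E2}
\frac{\Pi\Delta f_s(v_s)}{G(\xi_s^{\pm1})}=\sum_i\mathcal U_{si}+\sum_i\mathcal D_{s+1,i},
\end{equation}
where
\[
\mathcal U_{si}=\Pi\Delta U_{si}\,\tth(\xi_s)\,\psi_{\xi_s}\Big(\frac{\rho v_s}{x_{si}}\Big),\qquad
\mathcal D_{si}=\Pi\Delta D_{si}\,\tth(1/\xi_{s-1})\,\psi_{\xi_{s-1}}\Big(\frac{v_{s-1}}{\rho x_{si}}\Big).
\]
These functions are holomorphic near $\TT$. The factors $\theta((x_{si}/x_{sj})^{\pm1})$ are cancelled by $\Delta$. The
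denominator of $\psi$ is cancelled by $\Pi$ when $s=1,2$. All other denominators are nonzero by~\eqref{list3}.

We integrate the three identities~\eqref{E2} over three different level sets,
\[
Y_1:\ \xi_1=\xi_2=\xi_3,\qquad Y_2:\ \xi_1=\xi_2=q\xi_3,\qquad Y_3:\ q\xi_1=\xi_2=q\xi_3 .
\]
More precisely, we use tori $\TT_s\subset Y_s$, where $\TT_1=\TT$ and the radii of $\TT_2,\TT_3$ differ from the $r_s$ by
bounded powers of~$|q|$. The shift $\sh_{si}$ multiplies $\xi_{s-1}$ and $\xi_s$ by $q$, so it maps $Y_{s-1}$ onto $Y_s$.
We claim that on $Y_{s-1}$
\begin{equation}\label{match}
\sh_{1i}\,\mathcal U_{1i}=\mathcal D_{1i},\qquad\sh_{2i}\,\mathcal U_{2i}=\mathcal D_{2i},\qquad
\sh_{3i}\,\mathcal U_{3i}=-\mathcal D_{3i}.
\end{equation}

For $s=1,2$ we have $\rho v_s=v_{s-1}/\rho$, and $\xi_s=\xi_{s-1}$ on $Y_{s-1}$. The product
$\Pi\,\psi_{\xi_s}(\rho v_s/x_{si})$ does not depend on $x_{si}$, because $\Pi$ cancels the denominator and $\xi_s$ is
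proportional to~$x_{si}$. The claim follows from~\eqref{UD} and $\tth(q\xi)=\tth(1/\xi)$.

For $s=3$ the factor $\Pi$ does not involve $x_{3i}$. We have $\rho v_3/q=pv_2/\rho$, and $q\xi_3=\xi_2$ on $Y_2$. So the
shift turns $\tth(\xi_3)\psi_{\xi_3}(\rho v_3/x_{3i})$ into
\[
\tth(\xi_2)\,\psi_{\xi_2}(pv_2/\rho x_{3i})=-\tth(1/\xi_2)\,\psi_{\xi_2}(v_2/\rho x_{3i}),
\]
and the claim again follows from~\eqref{UD}.

Let $J_s$ be the integral of~\eqref{E2} over $\TT_s$, and put $u_s=\sum_i\int_{\TT_s}\mathcal U_{si}$. Shifting the tori and
using~\eqref{match} we get
\[
J_1=u_1+u_2,\qquad J_2=u_2-u_3,\qquad J_3=u_3+u_1 .
\]
But $f_2(v_2)=0$, so $J_2=0$ and $J_1=J_3$. Moreover
\[
\Pi f_1(v_1)=\theta(\rho^2a/\vec a_1),\qquad
\Pi f_3(v_3)=\theta(\rho^4a/\vec a_3)\,\frac{\theta(\rho a/\vec x_2)}{\theta(\rho^5a/\vec x_3)}
=\theta(\rho^4a/\vec a_3)\,\frac{\Delta|_{a\to qa}}{\Delta}.
\]
When $a$ is replaced by $qa$, the condition $\xi_1=\xi_2=\xi_3$ defines precisely $Y_3$. Thus
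\begin{equation}\label{rec3}
\theta(\rho^2a/\vec a_1)\;I=\theta(\rho^4a/\vec a_3)\;I|_{a\to qa}.
\end{equation}

\subsection{Periodic factor}

The parameter $a$ enters the right-hand side of~\eqref{main3} through $G(\rho^2a/\vec a_1)G(\rho^2\vec a_3/a)$, which
satisfies~\eqref{rec3}. By Section~\ref{tori} and cyclic symmetry, the ratio of the two sides does not depend on any
$a_{sk}$. Denote it by $H(N_1,N_2,N_3)$.

Let $N_1\ge2$. Take admissible sets $\vec a_1,\vec a_2,\vec a_3$ and radii $r_s$ for $(N_1-1,N_2,N_3)$, and choose $x$ with
$|x|=r_1$. Append $\lambda x/\rho$ to $\vec a_1$ and $\rho x/\lambda$ to $\vec a_3$. Replace $a_{11}$ by $a_{11}/\lambda$
and $a_{31}$ by $\lambda a_{31}$. For $\lambda<1$ close to $1$ the new parameters are admissible with the same radii. The
torus $\TT$ does not depend on $\lambda$, and its section $x_{1N_1}=x$ is the torus for $(N_1-1,N_2,N_3)$.

As $\lambda\uparrow1$, the singular factors are $G(\lambda(\vec x_1/x)^{\pm1})$ on the left and $G(\lambda^2)$ on the right,
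and the Lemma in Appendix~\ref{pinch} fixes $x_{1N_1}=x$. The products
\[
G(\rho^4x/\vec x_2)\,G(\rho^2\vec x_2/x),\qquad G(\rho^4\vec x_3/x)\,G(\rho^2x/\vec x_3),\qquad
G(\rho^3\vec a_2/x)\,G(\rho^3x/\vec a_2)
\]
all equal~$1$; the first two occur on the left and the third on the right. Each side reduces to the corresponding side for
$(N_1-1,N_2,N_3)$, multiplied by $G(\rho\,\vec a_1/x)G(\rho x/\vec a_3)$. By cyclic symmetry we conclude that
$H(N_1,N_2,N_3)=H(1,1,1)$.

For $N_1=N_2=N_3=1$ take parameters as in~\eqref{example}. Then $\TT$ is the circle $x_s=\eta y_s$, $|\eta|=1$, where
$y_sy_{s+1}=a_{s1}a_{s2}$, and $\xi=\eta^2$. With $t_{sk}=\rho a_{sk}/y_s$ we have $\prod_{s,k}t_{sk}=pq$ and
\[
\Delta=\prod_s\frac{G(t_{s1}\eta^{\pm1})\,G(t_{s2}\eta^{\pm1})}{G(t_{s1}t_{s2})},\qquad
t_{sk}\,t_{s-1,l}=\rho^2a_{sk}/a_{s-1,3-l}.
\]
So~\eqref{main3} is the case $M=1$ of~\eqref{CM}. Hence $H=1$, and Theorem~\ref{t3} is proved.

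\subsection{Special cases}

Formula~\eqref{main3} also makes sense for $(N_1,N_2,N_3)=(N,1,0)$, provided that the factor $\frac12$ is dropped and the
inequalities are imposed only on the nonconstant factors. Then $x_{21}$, $X_1$ and $\xi$ are constants, and the formula is the
known $A_{N-1}$ elliptic beta integral \cite[(1.2.1)]{RW}, the elliptic version of~\eqref{I}.

For $(N,1,1)$ the integral runs over $N$ unconstrained variables $x_i$. The other two variables are proportional to
$X=x_1\cdots x_N$, and $\xi$ is proportional to~$X^2$. Factors depending on $X/x_i$ and $X^2$ are characteristic of the Jackson
summation of Rosengren and Schlosser \cite[Theorem~4.1]{RS}, who raised the question of integral analogues of their results. We
have not carried out the residue calculation that would compare the two formulas.

\section{Summary}\label{s6}

The product on the right-hand side of~\eqref{III} is the value of a beta integral for every number $L\ge N+1$ of the parameters
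$\alpha_k$. The dimension of the integral grows by one for each two additional parameters. At the elliptic level this family joins
the $C_M$ integral to the Spiridonov--Warnaar integral, and it has a companion of type $A$ with three independent ranks. In each
case the recurrence relation holds because the residues attached to different sets of variables cancel under the integral.

Several questions are left open. For $N_3=0$ and $N_1,N_2\ge2$ there is no admissible torus in Theorem~\ref{t3}, and we have not
treated the deformed contours that this case needs. We have no Mellin--Barnes form of~\eqref{main3} for general $N_s$. It would
also be interesting to realize the new integrals as scalar products in spin chains, in the way that \eqref{I}--\eqref{III} are
realized in~\cite{DM}.

\appendix
\section{Estimates and pinched contours}

\subsection{Estimates}

Below $C$ and $K$ are constants, and all real parts of parameters and of the $z_j$ range over compact sets. For real $w$,
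\begin{equation}\label{phibound}
|\phi_t(w)|\le C(1+|t|)^Ke^{\pi|\Im t|}(1+|w|)^{-2\Re t}.
\end{equation}
For $|w|\le2|\Re t|+1$ this is Stirling's formula. For $w>2|\Re t|+1$ put $x=\frac12+w+\ii\Im t$. The ratio of gamma functions
in~\eqref{phi} has modulus $|\Gamma(x-\Re t)/\Gamma(x+\Re t)|\le C|x|^{-2\Re t}$, which gives~\eqref{phibound}. Negative $w$
follow by evenness.

Consider the integrand of Section~\ref{s3}. Let $y_j=\Im z_j$ and $\tau=\Im\alpha_1$, keep the other parameters in a compact set,
and stay away from the poles of the numerator. We apply Stirling's formula and~\eqref{phibound}, together with
$|y_i\pm y_j|\le|y_i|+|y_j|$ and $|\tau-y_j|\ge|\tau|-|y_j|$. The coefficient of $\frac\pi2|y_j|$ in the exponent is then at most
\[
-(L-1)+1-2N+3(N-1)+2M+\varepsilon=-2 .
\]
The terms come, in this order, from $\Gamma(\alpha_k-z_j)$ with $k>1$, from $\Gamma(\alpha_1-z_j)$, from $\Gamma(z_j\pm\beta_i)$,
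from the denominator of~\eqref{main1}, from $\phi_{-z_j}$, and from~$\omega$. The coefficient of $\frac\pi2|\tau|$ is at most
$-N+2M+\varepsilon$. Hence
\begin{equation}\label{bound}
|\omega(\sigma)\Delta|\le C\Big(1+|\tau|+\sum_j|y_j|\Big)^K
e^{\frac\pi2(2M+\varepsilon-N)|\tau|-\pi\sum_j|y_j|}\prod_l(1+|w_l|)^{2M-1-2\Re\sigma}.
\end{equation}
This is integrable when $\Re\sigma>M$. The other integrands in Section~\ref{s3} differ from $\omega\Delta$ by polynomial factors and
bounded real shifts of the arguments. They obey the same bound, with the power of $1+|w_l|$ changed by a bounded amount.

\subsection{Pinched contours}\label{pinch}

Let $\TT$ be the torus of Theorem~\ref{t2} with $N\ge1$, or that of Theorem~\ref{t3}. Let $x_1,\dots,x_n$ be the set $\vec z$,
respectively $\vec x_1$, lying on the circle of radius~$r$. In both cases $x_n$ can be included in a system of free coordinates
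on $\TT$, in which the measure is a product.

\begin{lemma}
Let $|x|=r$ and $\TT'=\TT\cap\{x_n=x\}$, and suppose that no $x_j$ with $j<n$ is identically equal to $x$ on~$\TT'$. Let
$\Psi_\lambda$ be symmetric in $x_1,\dots,x_n$ and continuous on $\TT\times[\lambda_0,1]$. Then
\[
\lim_{\lambda\uparrow1}\frac{\kappa}{n\,G(\lambda^2)}\int_{\TT}
\frac{\prod_jG(\lambda(x_j/x)^{\pm1})}{\prod_{i<j\le n}G((x_i/x_j)^{\pm1})}\,\Psi_\lambda
=\int_{\TT'}\frac{\Psi_1}{\prod_{i<j<n}G((x_i/x_j)^{\pm1})} .
\]
\end{lemma}

\begin{proof}
By symmetry we may omit the factor $1/n$ and integrate over the part of $\TT$ where $x_n$ is the variable nearest to~$x$. There
$|x_j-x_n|\le2|x_j-x|$. Also $|1-\lambda y|^2\ge\lambda|1-y|^2$ for $|y|=1$. So the ratios
\[
G(\lambda(x_j/x)^{\pm1})\big/G((x_j/x_n)^{\pm1}),\qquad j<n,
\]
are uniformly bounded. For almost all values of the other free coordinates, these ratios and the indicator function of the region
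tend to $1$ as $(\lambda,x_n)\to(1,x)$. The remaining singular factor is
\[
\frac{\kappa\,G(\lambda y^{\pm1})}{G(\lambda^2)}=\frac{1-\lambda^2}{|1-\lambda y|^2}\,\gamma_\lambda(y),\qquad y=x_n/x,
\]
where $\gamma$ is continuous and $\gamma_1(1)=1$. The Poisson kernel is an approximate identity, and dominated convergence in the
other coordinates completes the proof.
\end{proof}

The hypothesis on $\TT'$ can fail only for $N=1$ in Theorem~\ref{t2}, and there it is the condition $x\ne Z'$.

The limit in Section~\ref{s3} is handled in the same way. Put $z_j=x+\ii y_j$ and restrict to the region where $|y_N|$ is the
smallest of the $|y_j|$, which turns $N!$ into $(N-1)!$. We have
\[
\Gamma(\delta\pm\ii y)=\frac{\Gamma(1+\delta\pm\ii y)}{\delta^2+y^2},\qquad
\frac1{\Gamma(\pm\ii y)}=\frac{y^2}{\Gamma(1\pm\ii y)} .
\]
So the integrand, divided by $2\pi\Gamma(2\delta)$, is
\[
\frac{\delta}{\pi(\delta^2+y_N^2)}\prod_{j<N}\frac{(y_j-y_N)^2}{\delta^2+y_j^2}
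\]
times a function that is continuous up to $\delta=0$ and obeys~\eqref{bound} uniformly in~$\delta$. The first factor is an approximate
identity. Each of the others is at most $4$ and tends to $1$ as $(\delta,y_N)\to(0,0)$ when $y_j\ne0$. Dominated convergence gives the
limit used in Section~\ref{s3}.

\end{document}
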